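\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,url}
\usepackage{tcolorbox}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}[theorem]{Open problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ip}[1]{\langle{#1}\rangle}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\restate}[2]{\medskip\noindent{\bf #1 (restated).} {\sl #2}\medskip}

\title{Square-root speedups on the real RAM\\ for 3-SUM and related problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give fast uniform algorithms for $3$-SUM and related problems on the standard real RAM,
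which has exact addition, multiplication and comparison, but no rounding.
For example, we solve $3$-SUM in expected time $\Ot(n^{3/2})$ on $n$ real numbers,
and in expected time $\Ot(n)$ on $n$ integers of polylogarithmic length.
After $O(n^2)$ preprocessing of $n$ real numbers, we solve $3$-SUM on any subset in time $\Ot(n)$.
This answers a question of Kane, Lovett and Moran in this model.
We also solve SUBSET-SUM over the reals in time $2^{n/3}\poly(n)$.

All of these rest on one tool: a real RAM can run the Merlin--Arthur protocol for batch evaluation
without a prover and without randomness. The result is a deterministic square-root speedup of exhaustive search.
The tool multiplies very long integers at unit cost, so it gives no improvement on the word RAM.
\end{abstract}

\section{Introduction}

Kane, Lovett and Moran~\cite{KLM17} showed that $O(n\log^2 n)$ linear queries decide whether
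some three of $n$ real numbers sum to zero.
A decision tree does not pay for choosing its next query, and they asked what survives when all computation is charged.
Does $3$-SUM have much faster uniform algorithms?
Do negative instances have proofs that can be checked in near-linear time?
Does near-linear time suffice for the subsets of a preprocessed set?
We study these questions on the real RAM, the usual model of computational geometry,
the field in which $3$-SUM first became prominent~\cite{GO95}.

\paragraph{The real RAM.}
We use the model of~\cite{PS85}, as formalized in~\cite{EHM20}.
The machine has word registers, whose length is logarithmic in the input size and running time.
They support the usual operations and serve as addresses.
It also has real registers, which can be added, subtracted, multiplied and compared in one step.
A word may be copied into a real register.
There is no floor function and no instruction that turns a real number into a word. We do not need division.
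The notation $\Ot(\cdot)$ hides factors polylogarithmic in $n$.
An algorithm with an \emph{expected} time bound never errs, unless we say otherwise.

The floor function is excluded for a good reason:
with it, all of PSPACE can be decided in polynomial time~\cite{BMS85}.
No such collapse is known without it; see~\cite{ABKM09}.
We show that the machine without rounding can still replace many exhaustive searches over $N$ candidates by $\Ot(\sqrt N)$ steps.

\paragraph{Where the results stop.}
We fall short of the three questions in two ways.
First, although our algorithms access the input only through linear queries,
their bookkeeping multiplies integers whose length is comparable to the running time.
They therefore do not run on the word RAM, or on the restricted real RAMs of~\cite{GP14,CVX22},
which are often preferred in fine-grained complexity. In those models we improve nothing.
Second, for arbitrary real inputs we reach near-linear time only with preprocessing.
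Our near-linear algorithm and our near-linear proofs need a bound on the precision.

\subsection{Results}
We begin with the applications and then describe the tool behind them.

\subsubsection{$3$-SUM}
An instance of $k$-SUM is a list of $n$ numbers. It is positive if $k$ entries at distinct positions sum to zero.
Throughout, $k$ is a constant.

\begin{theorem}\label{thm:real}
The $3$-SUM problem on $n$ real numbers can be solved in expected time $\Ot(n^{3/2})$.
More generally, for odd $k\ge3$, the $k$-SUM problem can be solved in expected time $\Ot(n^{k/2})$.
\end{theorem}

\begin{theorem}\label{thm:int}
The $3$-SUM problem on $n$ integers of absolute value at most $2^L$ can be solved in expected time $\Ot(n)\cdot\poly(L)$.
If $L$ is polylogarithmic in $n$, it can also be solved deterministically in time $n^{1+o(1)}$.
\end{theorem}

Gr{\o}nlund and Pettie~\cite{GP14} obtained the bounds of Theorem~\ref{thm:real} for decision trees,
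while their algorithms saved only logarithmic factors.
The first truly subquadratic algorithm is due to Alman and Vassilevska Williams~\cite{AV26}.
Chan, Itakura, Ma and Yu~\cite{CIMY26} simplified it, obtained a polynomial saving for every odd $k$,
and derandomized the algorithm for real inputs.
Fischer, Polak and Schmidt~\cite{FPS26} reduced real inputs to integers.
The best running time we know of is $O(n^{1.921})$, for integers~\cite{Sel26}.
Unlike ours, these algorithms do not rely on long multiplications.

\subsubsection{Proofs for negative instances}
Carmosino et al.~\cite{CGI16} gave proofs for integer instances that can be checked deterministically in time $\Ot(n^{3/2})$.
Akmal et al.~\cite{ACJ22} reached $\Ot(n)$ with a randomized verifier.

\begin{theorem}\label{thm:cert}
There is a deterministic verifier that takes $x\in\R^n$, a parameter $L$ and a proof,
runs in time $\Ot(n)\cdot\poly(L)$, and never accepts a positive instance of $3$-SUM.
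If every sum of three entries has absolute value greater than $2^{-L-1}\|x\|_\infty$, then some proof is accepted.
In particular, this covers all negative instances with integer entries of absolute value at most $2^L$.
\end{theorem}

\subsubsection{$3$-SUM with preprocessing}
The next theorem gives a positive answer, on the real RAM, to the second open problem of~\cite{KLM17}.
It makes no assumption on the precision of the input.

\begin{theorem}\label{thm:prep}
A set of $n$ real numbers can be preprocessed in expected time $O(n^2)$ so that, with probability $1-O(1/n)$,
the following holds. For every subset, $3$-SUM on that subset is solved deterministically in time $\Ot(n)$.
\end{theorem}

Chan and Lewenstein~\cite{CL15} gave the first truly subquadratic query time.
Kasliwal, Polak and Sharma~\cite{KPS25} improved it to $\Ot(n^{3/2})$ for integers,
and Fischer and Schmidt~\cite{FS26} reduced the real version of the problem to the integer one.

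\subsubsection{SUBSET-SUM and large $k$}
In SUBSET-SUM we ask whether a nonempty subset of the input sums to zero.

\begin{theorem}\label{thm:subset}
SUBSET-SUM on $n$ real numbers can be solved in expected time $2^{n/3}\poly(n)$.
For every sufficiently large $k$, the $k$-SUM problem on $n$ real numbers can be solved
in time $\Ot(n^{\lceil k/3\rceil})$ with error probability $O(1/n)$.
\end{theorem}

For comparison, SUBSET-SUM was recently solved in time $O(2^{0.49n})$ on the word RAM~\cite{Ope26}.
The exponents $n/3$ and $k/3$ were known for Merlin--Arthur protocols~\cite{ACJ22}.

\subsubsection{Other applications}

\paragraph{Zero triangles and shortest paths.}
In an $n$-vertex graph with real edge weights, a triangle of weight zero can be found in expected time $\Ot(n^{5/2})$.
The same bound holds for the $(\min,+)$ product of real matrices, and so for all-pairs shortest paths.
This matches Fredman's decision tree~\cite{Fre76}; see Corollary~\ref{cor:triangle}.

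\paragraph{General position and orthogonal vectors.}
For $n$ points in $\Z^d$ with polynomially bounded coordinates and fixed $d$, one can decide in time $\Ot(n^{(d+1)/2})$
whether some $d+1$ of them lie on a hyperplane. In the plane this is $\Ot(n^{3/2})$.
Orthogonal pairs among $n$ Boolean vectors of polylogarithmic dimension can be counted in time $\Ot(n)$.
Both algorithms are deterministic and are special cases of Corollary~\ref{cor:search}.

\subsection{General framework}

For an integer polynomial $F$, let $\|F\|$ be the sum of the absolute values of its coefficients.
The main tool says that evaluating $F$ at many points costs about as much as evaluating it once.

\begin{theorem}\label{thm:batch}
Let $F\in\Z[z_1,\ldots,z_\ell]$ have degree at most $\Delta$ and $\|F\|\le 2^B$.
Suppose that $F$ can be evaluated at any real point in $s$ steps.
Given a prime $p$ that fits in $O(1)$ words, and $K\le p$ points of $\{0,1\}^\ell$,
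the values of $F$ modulo $p$ at all these points can be computed deterministically in time
$s+K\cdot\poly(\ell,\Delta,B,\log p)$.
\end{theorem}

Williams~\cite{Wil16} proved such a bound for Merlin--Arthur protocols; see also~\cite{BK16}.
He passes a curve through the points. The prover sends the restriction of $F$ to the curve,
and the verifier tests it at one random point.
We use the same curve, but evaluate at one very large integer.
The digits of the answer are then the prover's entire message.
Reading all the digits needs only comparisons, and costs no more than reading the message would.

Packing coefficients into one number is Kronecker's substitution.
Unit-cost arithmetic was exploited in a similar spirit by Yuval~\cite{Yuv76} for $(\min,+)$ products with integer entries,
and by Korec and Wiedermann~\cite{KW14} for verifying matrix products.
We are not aware of an earlier use of it to remove the prover from batch evaluation.

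We apply Theorem~\ref{thm:batch} in a combinatorial form.
For $g:\{0,1\}^\ell\to\{0,1\}$, let $\hat g$ be the unique multilinear polynomial that agrees with $g$ on $\{0,1\}^\ell$.
We call it the \emph{extension} of $g$.

\begin{definition}[Counting problem]
A \emph{counting problem} consists of a Boolean formula $\varphi$ on $w$ variables, a set of $M$ \emph{items},
and functions $g_{e,1},\ldots,g_{e,w}:\{0,1\}^\ell\to\{0,1\}$ for each item $e$.
The answer to a \emph{query} $u\in\{0,1\}^\ell$ is the number of items $e$ with
$\varphi(g_{e,1}(u),\ldots,g_{e,w}(u))=1$.
The \emph{extension cost} is the time needed to compute all the numbers $\hat g_{e,i}(z)$ for a given $z\in\R^\ell$.
\end{definition}

\begin{theorem}\label{thm:count}
Any $K$ queries to a counting problem with $M$ items and extension cost $s$ can be answered deterministically in time
$s+(K+M)\cdot\poly(\ell,|\varphi|,\log(K+M))$.
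\end{theorem}

The direct method takes $KM$ steps. Balancing $K$ against $M$ gives the square root.

\begin{corollary}\label{cor:search}
The satisfying assignments of a formula $\varphi$ on $n$ variables can be counted deterministically in time $2^{n/2}\poly(n,|\varphi|)$.
For $k\ge2$, given $n$ bit strings and a formula $\varphi$ on $k$ strings,
the $k$-tuples that satisfy $\varphi$ can be counted deterministically in time $\Ot(n^{k/2})\cdot\poly(|\varphi|)$.
\end{corollary}

In particular, the Strong Exponential Time Hypothesis fails on the real RAM, even without rounding.

\paragraph{Paper organization.}
Section~\ref{sec:prelim} collects standard facts, and Section~\ref{sec:batch} establishes the general framework.
Section~\ref{sec:int} contains the proofs of Theorems~\ref{thm:int} and~\ref{thm:cert},
Section~\ref{sec:real} those of Theorems~\ref{thm:real} and~\ref{thm:subset},
and Section~\ref{sec:prep} that of Theorem~\ref{thm:prep}.
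Section~\ref{sec:open} lists what remains open.

\section{Preliminaries}
\label{sec:prelim}

Logarithms are in base $2$.
Formulas consist of binary AND gates and NOT gates, and $|\varphi|$ is the number of nodes.
Each output bit of the sum, product or comparison of two $L$-bit integers has a formula of size $\poly(L)$,
which can be built in time $\poly(L)$.

We use two facts about polynomial arithmetic.
Let $p$ be a prime that fits in $O(1)$ words.
Then interpolation and multipoint evaluation over $\F_p$, with degree and number of points at most $K$,
take $K\cdot\poly(\log K,\log p)$ steps~\cite[Chapter 10]{GG13}.
Over any commutative ring, a cyclic convolution of length $K$ takes $K\cdot\poly(\log K)$ ring operations,
none of which is a division~\cite{CK91}.

For $u\in\{0,1\}^\ell$ let $\eq(u,z)=\prod_{i:u_i=1}z_i\prod_{i:u_i=0}(1-z_i)$, so that
\[
\hat g(z)=\sum_{u\in\{0,1\}^\ell}g(u)\,\eq(u,z).
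\]

\begin{lemma}\label{lem:ext}
The extension $\hat g$ has degree at most $\ell$, and $\|\hat g\|\le4^\ell$.
If $g$ depends only on a block of $\ell'$ variables and is given by a table, then $\hat g(z)$ can be computed in $O(2^{\ell'})$ steps.
\end{lemma}

\begin{proof}
The sum has $2^\ell$ terms, each of degree at most $\ell$ and norm at most $2^\ell$.
In the second case, uniqueness shows that $\hat g$ is the extension of $g$ as a function of the block.
The $2^{\ell'}$ products $\eq(u,z)$ over the block can be built one variable at a time in $O(2^{\ell'})$ steps.
\end{proof}

In the \emph{partite} version of $k$-SUM we are given $k$ sets, and must choose one number from each.

\begin{lemma}\label{lem:partite}
An instance of $k$-SUM is positive if and only if one of $O(\log^{k-1}n)$ explicit partite instances is positive.
The sets of these instances are subsets of the input.
\end{lemma}

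\begin{proof}
Write positions in binary. Any $k$ distinct positions are told apart by some $k-1$ of their bits:
as long as two of them agree on the bits chosen so far, add a bit on which they differ.
Try every choice of at most $k-1$ bits and of $k$ distinct patterns on them.
The $i$-th set consists of the entries whose position shows the $i$-th pattern.
\end{proof}

\section{Batch evaluation without a prover}
\label{sec:batch}

This section proves Theorem~\ref{thm:batch} and derives Theorem~\ref{thm:count} and Corollary~\ref{cor:search} from it.

\restate{Theorem~\ref{thm:batch}}{
Let $F\in\Z[z_1,\ldots,z_\ell]$ have degree at most $\Delta$, norm at most $2^B$ and evaluation time $s$.
Its values modulo $p$ at $K\le p$ points of $\{0,1\}^\ell$ can be computed in time $s+K\cdot\poly(\ell,\Delta,B,\log p)$.}

Denote the points by $u_0,\ldots,u_{K-1}$, and set
\[
E=\Delta(K-1),\qquad b=B+\Delta\lceil\log(Kp)\rceil+2,\qquad \Lambda=2^b.
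\]

\begin{tcolorbox}
\begin{center}{\bf Batch evaluation}\end{center}
Input: $u_0,\ldots,u_{K-1}\in\{0,1\}^\ell$\\
Output: $F(u_0),\ldots,F(u_{K-1})$ modulo $p$
\begin{enumerate}
\item[(1)] Interpolate polynomials $\gamma_1,\ldots,\gamma_\ell$ of degree less than $K$, with coefficients in $\{0,\ldots,p-1\}$,
such that $\gamma=(\gamma_1,\ldots,\gamma_\ell)$ satisfies $\gamma(t)\equiv u_t\pmod p$ for $0\le t<K$.
\item[(2)] In real registers, compute $\gamma(\Lambda)$ and then
$V=F(\gamma(\Lambda))+2^{b-1}\sum_{j=0}^E\Lambda^j$.
\item[(3)] For $i=b(E+1)-1,\ldots,1,0$: if $V\ge2^i$, record the bit $1$ at position $i$ and subtract $2^i$ from $V$;
otherwise record $0$.
\item[(4)] For $0\le j\le E$, let $d_j$ be the number formed by the bits at positions $jb,\ldots,jb+b-1$.
Compute $d_j-2^{b-1}$ modulo $p$ in word registers.
\item[(5)] Return the values of $\sum_j(d_j-2^{b-1})y^j$ modulo $p$ at $y=0,\ldots,K-1$.
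\end{enumerate}
\end{tcolorbox}

\paragraph{Analysis.}
Consider the integer polynomial $Q(y)=F(\gamma(y))=\sum_{j=0}^Eq_jy^j$.
Step (1) guarantees that $Q(t)\equiv F(u_t)\pmod p$. So the output is correct once we prove the following claim.

\begin{claim}
For every $j$ we have $d_j-2^{b-1}=q_j$.
\end{claim}

\begin{proof}
The norm is submultiplicative and $\|\gamma_i\|\le Kp$. Hence $|q_j|\le\|Q\|\le2^B(Kp)^\Delta\le2^{b-2}$.
Step (2) computes
\[
V=\sum_{j=0}^E\bigl(q_j+2^{b-1}\bigr)\Lambda^j,
\]
and each number $q_j+2^{b-1}$ lies in $\{0,\ldots,\Lambda-1\}$.
These numbers are therefore the digits of $V$ in base $\Lambda$, and $0\le V<2^{b(E+1)}$.
Step (3) finds the binary expansion of $V$, and step (4) groups it into those digits.
\end{proof}

It remains to count the steps. Steps (1) and (5) are $\ell$ interpolations and one multipoint evaluation over $\F_p$.
Step (2) takes $s+O(b+\ell K+E)$ steps by Horner's rule.
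The powers of two in step (3) are tabulated by repeated doubling, so steps (3) and (4) take $O(b(E+1))$ steps.
Since $b=\poly(\Delta,B,\log p)$, the total is as claimed.
Real numbers influence the word registers only through the comparisons in step (3).\qed

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $\sigma=|\varphi|$. Replace each NOT gate by $f\mapsto1-f$ and each AND gate by a product.
By induction on the formula, this gives a polynomial $\tilde\varphi$ of degree at most $\sigma$ and norm at most $2^\sigma$
that agrees with $\varphi$ on Boolean inputs. Define
\[
F(z)=\sum_e\tilde\varphi\bigl(\hat g_{e,1}(z),\ldots,\hat g_{e,w}(z)\bigr).
\]
For a Boolean $u$, the value $F(u)$ is the answer to the query $u$.
By Lemma~\ref{lem:ext}, $F$ has degree at most $\sigma\ell$ and norm at most $M2^\sigma4^{\sigma\ell}$.
It can be evaluated in $s+O(\sigma M)$ steps.
Sieve for a prime $p$ with $K+M<p\le2(K+M)$ and apply Theorem~\ref{thm:batch}.
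The answers lie between $0$ and $M$, so their residues determine them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:search}]
For the first part, let the queries be the assignments to half of the variables, and the items the assignments to the other half.
Each $g_{e,i}$ is then a constant or a single bit of the query. Add up the answers to all queries.

For the second part, pad the list to a length $n$ that is a power of $4$, and mark the padding by an extra bit that the formula checks.
A tuple of positions is described by $k\log n$ bits. Let the first half be the query and the second half the item,
so $K=M=n^{k/2}$.
A string whose position lies within the item is constant.
For a string whose position lies within the query, each bit is given by one table of size $n$, shared by all items.
If $k$ is odd, the position of the middle string is split evenly. Each of its bits is then given by one of $\sqrt n$ tables of size $\sqrt n$.
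By Lemma~\ref{lem:ext}, the extension cost is $(n+M)\poly(|\varphi|,\log n)$.
\end{proof}

For general position testing, take $k=d+1$, append its position to each point,
and let $\varphi$ test that the positions are distinct and that the orientation determinant vanishes.

\section{Integer inputs}
\label{sec:int}

Corollary~\ref{cor:search} already solves integer $3$-SUM in time $\Ot(n^{3/2})$.
To reach near-linear time, we first use hashing to leave only $\Ot(n^2)$ candidate triples,
as in P\u{a}tra\c{s}cu's reduction to Convolution-$3$SUM~\cite{Pat10}.

\restate{Theorem~\ref{thm:int}}{
The $3$-SUM problem on $n$ integers of absolute value at most $2^L$ can be solved in expected time $\Ot(n)\cdot\poly(L)$,
and deterministically in time $n^{1+o(1)}$ if $L$ is polylogarithmic.}

By Lemma~\ref{lem:partite} it suffices to treat three sets $A,B,C$ of size at most $n$.
Their binary expansions are found with $O(L)$ comparisons per element, as in step (3) above.
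An element is \emph{alone} modulo $\mu$ if no other element of its own set is congruent to it.
A list of moduli is \emph{good} if every element of $A$, $B$ and $C$ is alone for more than two thirds of the list.
A good list remains good if the sets are translated or replaced by subsets.

\begin{lemma}\label{lem:good}
Given a good list of $O(\log n)$ moduli, each at most $\mu_0$, one can decide deterministically in time
$(n+\mu_0)\cdot\poly(L,\log(n+\mu_0))$ whether $a+b+c=0$ for some $a\in A$, $b\in B$, $c\in C$.
\end{lemma}

\begin{proof}
For each triple, the list contains a modulus for which all three elements are alone.
So it suffices to look, for each modulus $\mu$, for a solution among the elements that are alone modulo $\mu$.
Store these elements in arrays $A',B',C'$ indexed by their residues, with a flag that marks the empty cells.

Define a counting problem whose queries are the residues $i$, written in binary, and whose items are the residues $j$.
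The functions of item $j$ are the bits of $A'[i]$, $B'[j]$ and $C'[-i-j]$.
The bits of $A'[i]$ and $C'[-i-j]$ are taken to be zero on strings that encode a number $i\ge\mu$.
The formula tests that the three cells are occupied and that their contents sum to zero.
A solution exists if and only if one of the $\mu$ queries has a nonzero answer.

We bound the extension cost.
The bits of $B'[j]$ are constants, and those of $A'[i]$ are $O(L)$ tables shared by all items.
Fix a bit position, and let $\beta(r)$ be that bit of $C'[r]$. For item $j$ we need
\[
\sum_{i=0}^{\mu-1}\eq(i,z)\,\beta(-i-j).
\]
As $j$ varies, these are the entries of the cyclic convolution of $(\eq(i,z))_{i<\mu}$ with $\beta$.
Thus $O(L)$ convolutions of length $\mu$ give all the extensions.
Now apply Theorem~\ref{thm:count} with $K=M=\mu$.
\end{proof}

\begin{lemma}\label{lem:moduli}
A good list of $O(\log n)$ moduli of size $\Ot(n)\cdot\poly(L)$ can be found in expected time $\Ot(n)\cdot\poly(L)$.
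If $L$ is polylogarithmic, a good list of $O(\log n)$ moduli of size $n^{1+o(1)}$ can be found deterministically in time $n^{1+o(1)}$.
\end{lemma}

\begin{proof}
A nonzero difference of two elements has at most $L+1$ prime divisors.
Modulo a random one of the first $10n(L+1)$ primes, a fixed element is therefore alone with probability at least $9/10$.
By the Chernoff bound, $O(\log n)$ independent choices form a good list with probability at least $1/2$.
Goodness is checked by sorting the residues, and we repeat until the check succeeds.

For the deterministic bound we build each modulus greedily, following~\cite{CL15}.
Suppose that the elements have positive weights $\omega(a)$, of total $W$. Let
\[
\Phi(\mu)=\sum_a\omega(a)\cdot\bigl|\{a'\ne a\text{ in the same set as }a:\ \mu\text{ divides }a-a'\}\bigr|.
\]
Then $\Phi(1)\le nW$. Put $\kappa=2^{\lceil\sqrt{\log n}\rceil}$.
A pair counted in $\Phi(\mu)$ is counted in $\Phi(\mu q)$ for at most $L+1$ primes $q$.
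Hence one of the first $\kappa(L+1)$ primes satisfies $\Phi(\mu q)\le\Phi(\mu)/\kappa$, and we find it by trying them all.
After $t=\lceil\log_\kappa(10n)\rceil=O(\sqrt{\log n})$ such steps we have $\Phi(\mu)\le W/10$ and
\[
\mu\le\bigl(\kappa\cdot O(L\log(\kappa L))\bigr)^t=n^{1+o(1)}.
\]
In particular, the elements that are not alone modulo $\mu$ have weight at most $W/10$.

Start with unit weights, and construct $R=\lceil6\log(3n)\rceil$ moduli in this way.
After each one, double the weights of the elements that are not alone.
The final total weight is at most $3n\cdot1.1^R<2^{R/3}$, so each weight was doubled fewer than $R/3$ times.
\end{proof}

Theorem~\ref{thm:int} follows from the two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:cert}]
Let $\rho=\|x\|_\infty$; if $\rho=0$ the verifier rejects.
It computes $z_i=\lfloor2^{L+3}x_i/\rho\rfloor$ by comparing $2^{L+3}x_i$ with $O(L)$ integer multiples of $\rho$.
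If three entries of $x$ sum to zero, the corresponding entries of $z$ sum to $0$, $-1$ or $-2$.
If their sum has absolute value greater than $2^{-L-1}\rho$, the entries of $z$ sum to more than $1$ or to less than $-4$.

The proof is a good list for the set of values of $z$, within the size bounds of the first part of Lemma~\ref{lem:moduli}.
The verifier checks the bounds and the goodness.
It then uses Lemmas~\ref{lem:partite} and~\ref{lem:good}, translating the third set by $0$, $1$ and $2$,
and accepts if no three entries of $z$ sum to $0$, $-1$ or $-2$.
\end{proof}

\section{Real inputs}
\label{sec:real}

Theorem~\ref{thm:count} applies only to bits, so real inputs must first be converted to discrete data.
We do this in two ways: by ranking differences, and by Diophantine approximation.

\restate{Theorem~\ref{thm:real}}{
For odd $k\ge3$, the $k$-SUM problem on $n$ real numbers can be solved in expected time $\Ot(n^{k/2})$.}

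The next lemma uses Fredman's ranking of differences~\cite{Fre76}.
Combining it with random pivots and counting queries follows Chan, Vassilevska Williams and Xu~\cite{CVX22}.
In the lemma, $\Ot$ hides factors polylogarithmic in $PmK$.

\begin{lemma}\label{lem:successor}
We are given $P$ vectors in $\R^m$, a set $I\subseteq[m]^2$, and $K$ tasks.
A task names two of the vectors, $u$ and $v$, and a threshold $\tau\in\R\cup\{-\infty\}$.
It asks for a pair $(\alpha,\beta)\in I$ whose \emph{value} $u_\alpha+v_\beta$ is smallest among the values that are at least $\tau$, if there is one.
All tasks can be solved in expected time $\Ot(Pm^2+K)$.
\end{lemma}

\begin{proof}
Sort the $Pm^2$ differences $u_\alpha-u_{\alpha'}$, over all given vectors $u$.
Let $r(u,\alpha,\alpha')$ be the rank of a difference, with equal differences receiving equal ranks. Then
\begin{equation}\label{eq:fredman}
u_\alpha+v_\beta<u_{\alpha'}+v_{\beta'}\iff r(u,\alpha,\alpha')<r(v,\beta',\beta),
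\end{equation}
and the same holds with both inequalities reversed.

Each task keeps a \emph{lower pair} of value less than $\tau$ and an \emph{upper pair} of value at least $\tau$.
Initially both are absent, and an absent pair imposes no bound.
A pair of $I$ is \emph{live} if its value lies strictly between the two bounds.
In each round, every task that has a live pair picks one uniformly, compares its value with $\tau$,
and makes it the new lower or upper pair.
When no live pair remains, the upper pair, or its absence, is the answer.
With probability at least $1/2$, a round removes at least a quarter of a task's live pairs.
By the Chernoff bound and a union bound, the expected number of rounds until all tasks finish is $O(\log(Km+1))$.

Number the pairs of $I$. To pick a uniform live pair, it suffices to count the live pairs among the first $t$,
for $O(\log(m+1))$ adaptively chosen values of $t$:
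find the total, draw a random rank, and locate it by binary search.
We perform each of these counts for all tasks at once.

The items of the counting problem are the pairs $(\alpha,\beta)\in I$.
Let $(\alpha_0,\beta_0)$ and $(\alpha_1,\beta_1)$ be the lower and upper pairs of a task.
Its query consists of $t$, two flags for absent pairs, and four blocks that name
$(u,\alpha_0)$, $(v,\beta_0)$, $(u,\alpha_1)$ and $(v,\beta_1)$.
By~\eqref{eq:fredman}, a formula of polylogarithmic size decides whether an item is counted,
given $t$, the flags, the item's number, and the ranks
\[
r(u,\alpha,\alpha_0),\quad r(v,\beta_0,\beta),\quad r(u,\alpha,\alpha_1),\quad r(v,\beta_1,\beta).
\]
Each bit of a rank depends on a single block of the query, through a table of size $O(Pm)$.
Only $\Ot(m)$ different tables occur, since each depends on just one of $\alpha$ and $\beta$.
By Lemma~\ref{lem:ext}, the extension cost is $\Ot(Pm^2)$.
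There are at most $m^2$ items, so Theorem~\ref{thm:count} answers all $K$ queries in time $\Ot(Pm^2+K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
We use the decomposition of~\cite{GP14}. Pass to the partite version.
Let $A$ be the set of sums over the first $(k-1)/2$ sets, let $B$ be the set of sums over the next $(k-1)/2$, and let $C$ be the last set.
Then $|A|,|B|\le N=n^{(k-1)/2}$ and $|C|\le n$.
Sort $A$ and $B$, and cut them into consecutive groups $A_i$ and $B_j$ of size $m=\lceil\sqrt n\rceil$.
Pad a short last group by repeating its last element.

A solution involving $c\in C$ can use $A_i$ and $B_j$ only if
\[
\min A_i+\min B_j\le-c\le\max A_i+\max B_j.
\]
For a fixed value of $i-j$, these intervals are disjoint and increase with $i$.
So at most one of them contains $-c$, and binary search finds it.
This leaves $O(N/m)$ pairs $(i,j)$ for each $c$.
Apply Lemma~\ref{lem:successor} with the groups as vectors, $I=[m]^2$, and one task with threshold $-c$ for each remaining $(i,j,c)$.
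There is a solution if and only if some task returns a value equal to its threshold.
Since $P=O(N/m)$ and $K=O(nN/m)$, the expected time is $\Ot(Nm+nN/m)=\Ot(n^{k/2})$.
\end{proof}

\begin{corollary}\label{cor:triangle}
The $(\min,+)$ product of two real $n\times n$ matrices, and a zero triangle in an $n$-vertex graph with real weights,
can be found in expected time $\Ot(n^{5/2})$.
\end{corollary}

\begin{proof}
Cut the rows of the first matrix and the columns of the second into pieces of length $m=\lceil\sqrt n\rceil$,
and let $I$ be the diagonal of $[m]^2$.
Create a task for each row $i$, column $j$ and position of a piece. Then $P=O(n^2/m)$ and $K=O(n^3/m)$.
For the product, take $\tau=-\infty$.
For triangles, use the weight matrix $(w_{ij})$ twice and take $\tau=-w_{ij}$.
Here non-edges and diagonal entries receive a weight greater than three times the largest absolute edge weight.
\end{proof}

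When a fixed polynomial in $n$ is affordable, the real numbers can be removed altogether.
The following is the preprocessing of Frank and Tardos~\cite{FT87}.
We repeat their argument to confirm that it works on real inputs without rounding.

\begin{lemma}\label{lem:ft}
Given $x\in\R^n$, one can compute in $\poly(n)$ steps a vector $z\in\Z^n$ with entries of $\poly(n)$ bits such that,
for all $h\in\{0,1\}^n$, we have $\ip{h,x}=0$ if and only if $\ip{h,z}=0$.
\end{lemma}

\begin{proof}
Let $\varepsilon=1/(8n)$ and $Q=2^{n^2}(8n)^n$.
For a rational vector $\alpha$, the algorithm of~\cite{LLL82} finds in polynomial time
an integer $1\le q\le Q$ and $v\in\Z^n$ with $\|q\alpha-v\|_\infty\le\varepsilon$.

Suppose that $x\ne0$, and let $\rho=\|x\|_\infty$.
Binary search gives a rational $\alpha$ with $\|\alpha-x/\rho\|_\infty\le\varepsilon/Q$. Compute $q$ and $v$, and let $x'=qx-\rho v$.
Then $\|x'\|_\infty\le\rho/(4n)$ and $\|v\|_\infty\le Q$.
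If $x_i\in\{0,\rho,-\rho\}$, then $x'_i$ is an integer multiple of $\rho$, and so it is zero.
Thus $x'$ has smaller support than $x$.
Since $q\ip{h,x}=\rho\ip{h,v}+\ip{h,x'}$ and $|\ip{h,x'}|\le\rho/4$,
we have $\ip{h,x}=0$ if and only if $\ip{h,v}=\ip{h,x'}=0$.

Repeat with $x'$ in place of $x$ until the zero vector is reached. This produces at most $n$ vectors $v_1,v_2,\ldots$,
and $\ip{h,x}=0$ if and only if all $\ip{h,v_j}$ vanish.
As $|\ip{h,v_j}|\le nQ$, we may take $z=\sum_j(4nQ)^jv_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subset}]
Replace $x$ by the vector $z$ of Lemma~\ref{lem:ft}.
For SUBSET-SUM, try each of the $n$ elements as a member of the subset, and split the others into three nearly equal parts.
List the subset sums of each part, and add the chosen element to the first list.
This is a partite $3$-SUM instance with $O(2^{n/3})$ integers of $\poly(n)$ bits, to which Lemmas~\ref{lem:good} and~\ref{lem:moduli} apply.

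For $k$-SUM, reduce $z$ modulo a random prime $p$ of $O(k\log n)$ bits.
The $n^k$ sums have $\poly(n)$ prime divisors each, so with probability $1-O(1/n)$ no nonzero sum becomes zero.
Pass to the partite version and merge the $k$ sets into three sets of sums, each of size at most $n^{\lceil k/3\rceil}$.
Test for each of the targets $0,p,\ldots,(k-1)p$.
The exponent in Lemma~\ref{lem:ft} does not depend on $k$, so for large $k$ the total time is $\Ot(n^{\lceil k/3\rceil})$.
\end{proof}

\section{Preprocessing}
\label{sec:prep}

\restate{Theorem~\ref{thm:prep}}{
A set of $n$ real numbers can be preprocessed in expected time $O(n^2)$ so that, with probability $1-O(1/n)$,
$3$-SUM on every subset is solved deterministically in time $\Ot(n)$.}

Let $x_1,\ldots,x_n$ be the numbers. They are distinct, and we may assume that $n$ is large.
A \emph{solution} is a triple of positions whose entries sum to zero. We identify a triple with its indicator vector $h\in\{0,1\}^n$.
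The preprocessing replaces $x$ by short integers that have almost the same solutions.
See~\cite{FS26} for another reduction from real to integer inputs in this setting.

\begin{lemma}\label{lem:model}
In expected time $O(n^2)$ one can compute a prime $p\le2n^6$, a vector $y\in\F_p^n$ and a list $\mathcal E$ of $\Ot(n)$ solutions
such that, with probability $1-O(1/n)$:
\begin{itemize}
\item[(i)] every solution $h\notin\mathcal E$ has $\ip{h,y}=0$;
\item[(ii)] every triple $h$ with $\ip{h,y}=0$ is a solution.
\end{itemize}
\end{lemma}

We first deduce the theorem.
View the $y_i$ as integers in $\{0,\ldots,p-1\}$, and store a good list of moduli for them, found by Lemma~\ref{lem:moduli}.
Given a subset, check whether it contains a triple of $\mathcal E$.
Then use Lemmas~\ref{lem:partite} and~\ref{lem:good} to test whether three of its $y_i$ sum to $0$, $p$ or $2p$.
The stored list is good for all the partite instances that arise, so this takes deterministic time $\Ot(n)$.
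By (i) and (ii), the subset contains a solution if and only if one of these tests succeeds.

\subsection{Proof of Lemma~\ref{lem:model}}

We use the following result on Wiedemann's method, due to Kaltofen and Saunders~\cite{KS91}.
Given a matrix over $\F_p$ with at most $t$ rows, columns and nonzero entries,
a uniformly random vector of its kernel can be sampled with $t^2\poly(\log t)$ field operations,
with failure probability $O(t^2/p)$.
To absorb the logarithmic factors, we first reduce the number of unknowns.
Let $\theta=(\log n)^{-c}$ for a sufficiently large constant $c$, and let $D=\lceil3\theta^{-2}\ln n\rceil$.

\paragraph{Reducing the number of unknowns.}
List all solutions in time $O(n^2)$, by sorting and making one linear scan for each element.
While some position lies in fewer than $D$ remaining solutions, delete it and move those solutions to $\mathcal E$.
Then $|\mathcal E|\le nD=\Ot(n)$. Call the remaining positions and solutions the \emph{core}.

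Make each core position a \emph{seed} independently with probability $\theta$.
Two positions lie in at most one solution, because the entries are distinct.
So a core position $i$ forms solutions with at least $D$ disjoint pairs of core positions.
The probability that none of these pairs consists of two seeds is at most $(1-\theta^2)^D\le n^{-3}$.
Hence, with probability $1-O(n^{-2})$, every core position has such a pair, and the number $r$ of seeds is at most $2\theta n$.
If this fails, we stop and report failure.

For each core position $i$ that is not a seed, fix a solution $\{i,j,j'\}$ in which $j$ and $j'$ are seeds.
Call all other positions \emph{free}.
Given a triple $h$, replace each such unit vector $e_i$ by $-e_j-e_{j'}$. The result $\bar h$ is supported on the free positions, and
\[
\ip{\bar h,x}=\ip{h,x},\qquad\|\bar h\|_1\le6.
\]
If $h$ is a core solution, then $\bar h$ is supported on the seeds.
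We will choose $y$ on the free positions and set $y_i=-y_j-y_{j'}$ on the others, so that also $\ip{\bar h,y}=\ip{h,y}$.

\paragraph{Finding a spanning set.}
Choose a uniformly random prime $p\in[n^6,2n^6]$.
We use Clarkson's iterated sampling~\cite{Cla95}.
Start with $S=\emptyset$, and let $U$ be the set of vectors $\bar h$ of the core solutions.
While $U$ is nonempty, for at most $\lceil3\log n\rceil$ rounds, do the following:
\begin{enumerate}
\item[(1)] Add to $S$ a sample of $4r$ independent uniform elements of $U$.
\item[(2)] Sample a uniform vector $y$ over $\F_p$, on the free positions, that is orthogonal to $S$.
\item[(3)] Delete from $U$ the vectors orthogonal to $y$.
\end{enumerate}
Finally, output a fresh vector $y$ sampled as in step (2).

\begin{claim}
The expected time is $O(n^2)$. With probability $1-O(1/n)$, the final set $S$ spans the vectors of all core solutions over $\F_p$.
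\end{claim}

\begin{proof}
Among $4r+1$ vectors supported on the $r$ seeds, at most $r$ lie outside the span of the others, since those that do are linearly independent.
By symmetry, a uniform element of $U$ lies outside the span of the sample with probability at most $1/4$.
Only such elements survive step (3). After $t$ rounds, the expected size of $U$ is therefore at most $n^24^{-t}$.
It follows that the scans of $U$ take expected time $O(n^2)$, and that $U$ ends empty with probability $1-O(n^{-4})$.

The matrix in step (2) has $O(r\log n)$ nonzero entries, all in the seed columns. The other free coordinates are simply chosen at random.
All these steps together cost $\Ot(n)+r^2\poly(\log n)$, which is $O(n^2)$ by the choice of $c$.
We verify each sampled vector against $S$ and stop if the sampler fails, which has probability $O(n^{-3})$ in total.

A vector outside the span of $S$ is deleted in step (3) with probability $1/p$.
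By a union bound, this happens at all with probability $O(n^{-3})$.
\end{proof}

The claim gives (i). The next claim will give (ii).

\begin{claim}
With probability $1-O(n^{-2})$, for every triple $h$ that is not a solution,
$\bar h$ lies outside the $\F_p$-span of the vectors of the core solutions.
\end{claim}

\begin{proof}
Let $d$ be the rank of the vectors of the core solutions over $\mathbb Q$, and choose $d$ independent ones among them.
They are all orthogonal to $x$, while $\bar h$ is not.
Together with $\bar h$ they therefore have a nonzero minor of order $d+1$, whose absolute value is at most $6^n$.
This minor has $O(n/\log n)$ prime divisors in $[n^6,2n^6]$, so $p$ divides it with probability $O(n^{-5})$.
If $p$ does not divide it, these $d+1$ vectors are independent over $\F_p$.
The vectors of the core solutions have rank at most $d$ over $\F_p$, so $\bar h$ is outside their span.
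Take a union bound over the triples.
\end{proof}

In that event, each triple that is not a solution is orthogonal to the final $y$ with probability $1/p$.
One more union bound proves (ii).\qed

\section{Further research}
\label{sec:open}

\paragraph{Arbitrary real inputs.}
The exponent $3/2$ in Theorem~\ref{thm:real} is the depth of the decision tree of~\cite{GP14}.
That tree infers each sign from a constant number of comparisons, which suits Theorem~\ref{thm:count}.
The inferences of~\cite{KLM17} combine many comparisons, and we do not know how to express them by polynomials of low degree.

\begin{open}
Can $3$-SUM on arbitrary real numbers be solved in time $n^{1+o(1)}$ on the real RAM?
Can its negative instances at least be certified in that time?
\end{open}

\paragraph{Short numbers.}
On the word RAM, simulating Theorem~\ref{thm:batch} costs back the whole speedup.
Under the Strong Exponential Time Hypothesis this cannot be avoided in general:
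by Corollary~\ref{cor:search}, no simulation can turn every $T$-step real RAM computation on Boolean input
into $T^{2-\varepsilon}$ word operations, for any fixed $\varepsilon>0$.
Progress for $3$-SUM in the restricted models would have to use more of its structure.

\begin{open}
Can the exponent $3/2$ for deterministic verification, or for preprocessed queries, be lowered without long multiplications?
\end{open}

\paragraph{Beyond the square root.}
The speedup does not seem to iterate. The inner evaluation produces long integers,
and without rounding we can separate these from one another only bit by bit.

\begin{open}
Can a real RAM without rounding decide the satisfiability of $n$-variable formulas of polynomial size
in time $2^{(1/2-\varepsilon)n}$, for some $\varepsilon>0$?
\end{open}

\end{document}
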